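# The classification of automorphic Lie algebras in every genus and rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify automorphic Lie algebras up to isomorphism of complex Lie algebras. We allow any reductive base algebra, any compact Riemann surface, any nonempty finite invariant set of poles, and any finite symmetry group acting by inner or outer automorphisms. For a simple base algebra, the complete invariant is a finite cover of the quotient curve, marked by the supports of the Kac coordinates of the local monodromies. Every marked cover occurs, and each has an explicit normal form. This extends the theorem of Knibbeler, Lombardo and Oelen for $\mathfrak{sl}_2$ on tori and settles the isomorphism question they left open.

## 1. Introduction

Let $X$ be a compact Riemann surface with a nonempty finite set removed, viewed as a smooth connected affine curve. Let $\Gamma\subset\operatorname{Aut}X$ be finite, and let $\mathfrak g$ be a simple complex Lie algebra. Let $\rho_\gamma:X\to\operatorname{Aut}\mathfrak g$, for $\gamma\in\Gamma$, be regular maps with $\rho_{\gamma\delta}(x)=\rho_\gamma(\delta x)\rho_\delta(x)$. The associated *automorphic Lie algebra* is
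$$\mathfrak A=\{f:X\to\mathfrak g\text{ regular}\ :\ f(\gamma x)=\rho_\gamma(x)f(x)\text{ for all }\gamma,x\}.$$
In the usual definition the $\rho_\gamma$ are constant, so that $\rho$ is a homomorphism $\Gamma\to\operatorname{Aut}\mathfrak g$. We write $Y=X/\Gamma$ and $R=\mathbb C[Y]$. Reductive $\mathfrak g$ and unfaithful actions on $X$ are treated in §5.4.

### 1.1 Previous results

Knibbeler, Lombardo and Oelen [KLO, Theorem 1.1] treat $\mathfrak{sl}_2$ on a torus, with faithful actions and one orbit of poles. They obtain the Onsager algebra and two families $\mathfrak C_\tau$ and $\mathfrak S_\tau$. They ask whether $\mathfrak S_\tau$ determines the modulus $[\tau]$, whether the classification extends to reductive $\mathfrak g$, and whether it has a geometric proof.

The strongest related results that we know are the following.

* In genus one, Lombardo and Oelen [LO] allow reductive $\mathfrak g$ and several orbits of poles. Their group is $C_2\times C_2$, acting by translations, and $\rho$ factors through $PGL_2$.
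* In genus zero, Knibbeler [Kn], following [KLS1], finds Chevalley normal forms for all simple $\mathfrak g$ when $\rho$ factors through $\operatorname{Aut}\mathbb P^1$. He obtains a sufficient condition for isomorphism and states the converse as an open problem. Analogous normal forms for the modular group are in [KLV].
* In arbitrary genus, the local structure is known [DKL]. For free actions, $\mathfrak A$ is a twisted form of $\mathfrak g\otimes R$, and such forms are studied in [Ha, Pi].
* The corresponding group schemes on projective curves are parahoric Bruhat–Tits group schemes. Their torsors, local types and realisation by covers are studied in [He, BS, DH, PR].

We solve the isomorphism problem without restrictions on genus, rank, poles or $\rho$. In particular, all three questions of [KLO] have a positive answer.

### 1.2 Types

Fix a triangular decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ and a Chevalley basis. Let $\Phi$ be the root system, $\Delta$ the set of simple roots, $W$ the Weyl group and $P^\vee\subset\mathfrak h$ the coweight lattice. Then $\operatorname{Aut}\mathfrak g=G\rtimes\Sigma$, where $G$ is the adjoint group and $\Sigma$ is the group of diagram automorphisms. Write $a\mapsto\bar a$ for the projection to $\Sigma$. Let $H\subset G$ be the torus with Lie algebra $\mathfrak h$.

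For $\sigma\in\Sigma$, let $\operatorname{av}_\sigma$ denote averaging over $\langle\sigma\rangle$, and put
$$V_\sigma=(P^\vee\otimes\mathbb Q)^\sigma,\qquad \widetilde W_\sigma=W^\sigma\ltimes\operatorname{av}_\sigma(P^\vee),\qquad \varepsilon(\theta)=\exp(2\pi i\operatorname{ad}\theta).$$
An *affine root* is a function $\alpha+k$ on $V_\sigma$, where $k\in\mathbb Q$ and $\alpha$ is a nonzero weight of $\mathfrak h^\sigma$ on the $e^{2\pi ik}$-eigenspace of $\sigma$. Two points lie in the same *facet* if every affine root has the same sign ($+$, $0$ or $-$) at both. The group $\widetilde W_\sigma$ permutes the facets. We use Kac's classification in the following form ([Ka, Ch. 8], [Re, §§2–3]).

> **(K)** Every $a\in\operatorname{Aut}\mathfrak g$ of finite order with $\bar a=\sigma$ is $G$-conjugate to $\sigma\varepsilon(\theta)$ for some $\theta\in V_\sigma$. The point $\theta$ is unique up to $\widetilde W_\sigma$.

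The **type** of $a$ is the pair consisting of $\sigma$ and the $\widetilde W_\sigma$-orbit of the facet of $\theta$. Equivalently, it records which Kac coordinates of $a$ are nonzero, up to the symmetries of the affine diagram induced by $\widetilde W_\sigma$. There are finitely many types, and $\Sigma$ acts on them by conjugation. The type of the identity is called *trivial*.

### 1.3 Marked covers and the main theorems

Suppose a finite group acts on a smooth curve, freely outside a finite set. A stabiliser of order $n$ then has a *canonical generator*, the one acting on the tangent line by $e^{2\pi i/n}$.

A **$\Sigma$-cover** is a smooth affine curve $Z$, possibly disconnected, with an action of $\Sigma$ that is free outside a finite set and has connected quotient. Let $\sigma_z$ be the canonical generator at $z\in Z$, and let $r_z$ be its order.

A **marking** assigns to each $z$ a type $\kappa(z)$ with first entry $\sigma_z$. We require that $\kappa(\eta z)=\eta\kappa(z)$ for $\eta\in\Sigma$, and that $\kappa(z)$ is trivial for all but finitely many $z$. An isomorphism of marked covers is a $\Sigma$-equivariant isomorphism of curves preserving the markings.

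Given $(X,\Gamma,\rho)$, let $\gamma_x$ be the canonical generator of $\Gamma_x$. The *local monodromy* is $a_x=\rho_{\gamma_x}(x)$. It has finite order, and $a_{\gamma x}=\rho_\gamma(x)a_x\rho_\gamma(x)^{-1}$. Since $X$ is connected, $\rho$ induces a homomorphism $\bar\rho:\Gamma\to\Sigma$. Define
$$Z=(\Sigma\times X)/\Gamma,\qquad \kappa[\eta,x]=\operatorname{type}(\eta a_x\eta^{-1}),$$
where $\gamma(\eta,x)=(\eta\bar\rho(\gamma)^{-1},\gamma x)$. This is a marked cover with $Z/\Sigma=Y$ and $\sigma_{[\eta,x]}=\eta\bar a_x\eta^{-1}$.

**Theorem A (classification).**

1. *Two automorphic Lie algebras with simple base algebras are isomorphic as complex Lie algebras if and only if their base algebras are isomorphic and, after identifying these, their marked covers are isomorphic.*
2. *Every marked cover comes from an automorphic Lie algebra. One can take $\rho$ constant and faithful.*

To state the normal form, choose points $\theta_z\in V_{\sigma_z}$ such that $\sigma_z\varepsilon(\theta_z)$ has type $\kappa(z)$, $\theta_{\eta z}=\eta\theta_z$, and $\theta_z=0$ for almost all $z$. This is done by choosing $\theta_z$ at one point of each $\Sigma$-orbit. Put
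$$D_\alpha=\sum_{z\in Z}\lfloor r_z\,\alpha(\theta_z)\rfloor\,z .$$
Let $\mathcal L(D)$ be the module of rational functions $f$ with $\operatorname{div}f+D\ge0$ on the affine curve.

**Theorem B (normal form).** *For every such choice, $\mathfrak A$ is isomorphic over $R$ to*
$$\mathfrak L(Z,\theta)=\Big(\mathfrak h\otimes\mathbb C[Z]\ \oplus\ \bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha\otimes\mathcal L(D_\alpha)\Big)^{\Sigma}.$$

Call $\rho$ *inner* if $\bar\rho$ is trivial. Then $Z=\Sigma\times Y$, and $\kappa$ and $\theta$ are determined by their restrictions to $\{1\}\times Y$. Theorem B becomes
$$\mathfrak A\cong\mathfrak h\otimes R\ \oplus\ \bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha\otimes\mathcal L\Big(\sum_{y\in Y}\lfloor\alpha(\theta_y)\rfloor y\Big).\tag{1}$$
By Theorem A, two such algebras are isomorphic exactly when there are an isomorphism $\beta:Y\to Y'$ and a single $\eta\in\Sigma$ with
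$$\kappa'(\beta y)=\eta\,\kappa(y)\quad\text{for all }y\in Y.\tag{2}$$

The new results are Theorems A and B and their consequences in §5. The tools have known sources:

* Lemma 1 is a standard fact of Bruhat–Tits theory.
* Proposition 2 is a case of strong approximation ([Ha], [CT, Théorème 3.4]).
* Recovering the base ring from the centroid is a standard method for loop algebras [ABP].
* Theorem A(2) is an affine analogue of the realisation theorems in [BS, DH, PR].

We include proofs of all four. We do not construct the isomorphism of Theorem B in terms of special functions.

## 2. The local classification

Let $F=\bigcup_n\mathbb C((t^{1/n}))$, with valuation ring $F^+$. Let $m$ be the automorphism $t^k\mapsto e^{2\pi ik}t^k$ of $F$. For $a\in\operatorname{Aut}\mathfrak g$ of finite order, put
$$\mathfrak l_a=\{f\in\mathfrak g(F):m(f)=af\},\qquad G_a=\{g\in G(F):m(g)=aga^{-1}\}.$$
The group $G_a$ acts on $\mathfrak l_a$. Its subgroup $G_a^+=G_a\cap G(F^+)$ preserves $\mathfrak l_a^+=\mathfrak l_a\cap\mathfrak g(F^+)$.

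For $\theta\in V_\sigma$, let $t^\theta\in H(F)$ act on $\mathfrak g_\alpha$ by $t^{\alpha(\theta)}$. It commutes with $\sigma$, and $m(t^\theta)=\varepsilon(\theta)t^\theta$. For $a=\sigma\varepsilon(\theta)$ it follows that $\mathfrak l_a=t^\theta\mathfrak l_\sigma$ and $G_a=t^\theta G_\sigma t^{-\theta}$. Define
$$\mathfrak p_\theta=t^{-\theta}\mathfrak l_a^+=\mathfrak l_\sigma\cap t^{-\theta}\mathfrak g(F^+).$$

**Lemma 1.** *For $\theta,\theta'\in V_\sigma$, the algebras $\mathfrak p_\theta$ and $\mathfrak p_{\theta'}$ are $G_\sigma$-conjugate if and only if $\sigma\varepsilon(\theta)$ and $\sigma\varepsilon(\theta')$ have the same type.*

*Proof.* An element of $\mathfrak l_\sigma$ is a series of terms $vt^k$, where $\sigma v=e^{2\pi ik}v$ and $v$ has some weight $\alpha$ under $\mathfrak h^\sigma$. It lies in $\mathfrak p_\theta$ exactly when $\alpha(\theta)+k\ge0$ for all its nonzero terms. The Killing form shows that the negative of an affine root is an affine root. Hence $\mathfrak p_\theta=\mathfrak p_{\theta'}$ exactly when $\theta$ and $\theta'$ lie in the same facet.

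Let $N\subset G_\sigma$ be the normaliser of $\mathfrak h(F)$. Its image in $W$ lies in $W^\sigma$. The Tits representative in $G$ of any $w\in W^\sigma$ is fixed by $\sigma$, and it sends $\mathfrak p_\theta$ to $\mathfrak p_{w\theta}$. So $N$ is generated by these representatives and $H_\sigma=G_\sigma\cap H(F)$.

An element of $H_\sigma$ factors as $t^vs$, with $v\in V_\sigma$ and $s\in H(F^+)$. It sends $\mathfrak p_\theta$ to $\mathfrak p_{\theta-v}$. Since $H=(\mathbb C^\times)^\Delta$, we have $H_\sigma\cong\prod_c\mathbb C((t^{1/|c|}))^\times$, where $c$ runs over the $\sigma$-orbits in $\Delta$. So the vectors $v$ that occur are exactly those in $\operatorname{av}_\sigma(P^\vee)$.

Thus the $N$-orbit of $\mathfrak p_\theta$ is $\{\mathfrak p_{w\theta}:w\in\widetilde W_\sigma\}$. It remains to show that $G_\sigma$-conjugacy implies $N$-conjugacy.

Suppose $g\mathfrak p_\theta=\mathfrak p_{\theta'}$ with $g\in G_\sigma$, and put $a=\sigma\varepsilon(\theta')$. Let $h\in\mathfrak h^\sigma\subset\mathfrak p_\theta$ be the sum of the fundamental coweights, which is regular in $\mathfrak g$. Then
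$$A=t^{\theta'}gh=\sum_{k\ge0}A_kt^k\in\mathfrak l_a^+.$$
The operators $\operatorname{ad}h$ and $\operatorname{ad}A$ have the same characteristic polynomial, and therefore so does $\operatorname{ad}A_0$. Hence $A_0\in\mathfrak g^a$ is regular semisimple in $\mathfrak g$. The toral subalgebra $\mathfrak h^\sigma$ is its own centraliser in the reductive algebra $\mathfrak g^a$, so it is a Cartan subalgebra there. After conjugating by an element of $(G^a)^\circ\subset G_a^+$, we may assume $A_0\in\mathfrak h^\sigma$.

Now $\operatorname{ad}A_0$ commutes with $a$ and is invertible on the $a$-stable space $\mathfrak n^+\oplus\mathfrak n^-$. Let $k>0$ be minimal with $A_k\notin\mathfrak h$. Choose $v$ with $av=e^{2\pi ik}v$ and $A_k+[v,A_0]\in\mathfrak h$, and apply $\exp\operatorname{ad}(vt^k)\in G_a^+$. All exponents have denominator dividing the order of $a$, so iterating this step converges. We obtain $p\in G_a^+$ with $pA\in\mathfrak h(F)$.

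The element $g'=t^{-\theta'}pt^{\theta'}g\in G_\sigma$ sends $\mathfrak p_\theta$ to $\mathfrak p_{\theta'}$, and it sends $h$ into $\mathfrak h(F)$. Taking centralisers shows that $g'\in N$. ∎

## 3. Lattices over the quotient curve

Let $Z$ be a $\Sigma$-cover with quotient $Y$. Put $R=\mathbb C[Y]$ and $K=\mathbb C(Y)$, with completions $R_y$ and $K_y$.

The $\Sigma$-equivariant rational maps $Z\to\mathfrak g$ form a Lie algebra $\mathfrak Q_Z$, which is a $K$-form of $\mathfrak g$ by Galois descent. In the same way, $\mathfrak n^\pm$ give subalgebras $\mathfrak N^\pm\subset\mathfrak Q_Z$, and $H\subset G$ give $K$-groups $\mathbf H\subset\mathbf G$. The group $\mathbf G$ is the quasi-split adjoint group of $\mathfrak Q_Z$.

A *Lie lattice* is a finitely generated $R$-submodule $M\subset\mathfrak Q_Z$ that spans $\mathfrak Q_Z$ and is closed under the bracket. It is determined by its completions $M_y$. Any two lattices have the same completion at almost all $y$.

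**Proposition 2.** *Let $M,M'$ be Lie lattices such that $M_y$ and $M_y'$ are $\mathbf G(K_y)$-conjugate for every $y\in Y$. Then $M'=gM$ for some $g\in\mathbf G(K)$.*

*Proof.* Let $E_y\subset\mathbf G(K_y)$ be generated by the elements $\exp\operatorname{ad}u$ with $u\in\mathfrak N^\pm\otimes K_y$. We use two standard facts about split and twisted Chevalley groups [St2, §§3, 11]. First, $\mathbf G(K_y)=\mathbf H(K_y)E_y$. Second, $E_y$ is the image of the $K_y$-points of the simply connected cover of $\mathbf G$.

Let $d$ be the degree of that cover. The $d$-th power map of $\mathbf H$ factors through the maximal torus of the cover. So $E_y$ contains all $d$-th powers in $\mathbf H(K_y)$.

Write $M_y'=s_ye_yM_y$ with $s_y\in\mathbf H(K_y)$ and $e_y\in E_y$, both trivial for almost all $y$. Let $C=(Z\times\Delta)/\Sigma$, a smooth affine curve that is finite over $Y$. Then $\mathbf H(K)$ is the group of invertible rational functions on $C$, and $\mathbf H(K_y)$ is the product of the multiplicative groups of the local fields of $C$ above $y$. The valuations of the $s_y$ therefore define a divisor $D$ on $C$.

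The Picard group of each component of $C$ is a quotient of a Jacobian, so it is divisible. Hence $D=\operatorname{div}s+dD'$ for some $s\in\mathbf H(K)$ and some divisor $D'$. A complex Laurent series whose order is divisible by $d$ is a $d$-th power. Therefore $s^{-1}s_y\in E_y$ for all $y$. Replacing $M'$ by $s^{-1}M'$, we may assume that $M_y'=g_yM_y$ with $g_y\in E_y$ for all $y$.

Let $S$ be the finite set where $M_y\ne M'_y$. For $y\in S$, write
$$g_y=\prod_{j=1}^n\exp\operatorname{ad}u_{j,y},$$
where $n$ is independent of $y$ and the $u_{j,y}$ lie alternately in $\mathfrak N^+\otimes K_y$ and $\mathfrak N^-\otimes K_y$. By the approximation theorem for the Dedekind domain $R$, there are $u_j\in\mathfrak N^\pm$ that are arbitrarily close to $u_{j,y}$ for $y\in S$ and lie in $M_y$ for $y\notin S$.

Put $g=\prod_j\exp\operatorname{ad}u_j$. For $y\notin S$, each factor preserves the Lie algebra $M_y=M_y'$. For $y\in S$, the stabiliser of $M_y$ is open, so $gM_y=g_yM_y=M_y'$ once the approximation is close enough. Thus $gM=M'$. ∎

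**Proposition 3.** *Let $M\subset\mathfrak Q_Z$ and $M'\subset\mathfrak Q_{Z'}$ be Lie lattices, for simple Lie algebras $\mathfrak g$ and $\mathfrak g'$. Let $\Psi:M\to M'$ be an isomorphism of complex Lie algebras. Then $\mathfrak g\cong\mathfrak g'$. If $\mathfrak g=\mathfrak g'$, there are a $\Sigma$-equivariant isomorphism $\beta:Z\to Z'$ and an element $g\in\mathbf G(K)$ such that $\Psi(f)\circ\beta=gf$ for all $f\in M$.*

*Proof.* The *centroid* of $M$ is the algebra of $\mathbb C$-linear maps $\chi:M\to M$ with $\chi[u,v]=[\chi u,v]=[u,\chi v]$. We claim that it equals $R$. For $c\in R$ we have
$$[\chi(cu),v]=[cu,\chi v]=c[u,\chi v]=[c\chi(u),v].$$
Since $M$ has zero centre, $\chi$ is $R$-linear. It therefore extends to a $K$-endomorphism of the adjoint module of $\mathfrak Q_Z$. That module is absolutely irreducible, so $\chi\in K$. Since $\chi$ preserves a lattice, it is integral over $R$, and so $\chi\in R$. This proves the claim.

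It follows that $\Psi$ is semilinear over a $\mathbb C$-algebra isomorphism $R\to R'$. Use this to identify $Y$ with $Y'$. Then $\Psi$ extends to a $K$-isomorphism $\mathfrak Q_Z\to\mathfrak Q_{Z'}$. Extending scalars to $\bar K$ shows that $\mathfrak g\cong\mathfrak g'$. Now take $\mathfrak g=\mathfrak g'$.

Over some dense open set $U\subset Y$, both covers are unramified and $\Psi$ is an isomorphism of Lie algebra bundles $(Z_U\times\mathfrak g)/\Sigma\to(Z'_U\times\mathfrak g)/\Sigma$. So there is a regular map $\varphi:Z_U\times_UZ'_U\to\operatorname{Aut}\mathfrak g$ with
$$(\Psi f)(z')=\varphi(z,z')f(z),\qquad \varphi(\eta z,\eta'z')=\eta'\varphi(z,z')\eta^{-1}.$$
The set $\varphi^{-1}(G)$ is open and closed. By the second formula, it projects bijectively to each factor and is stable under the diagonal action of $\Sigma$. It is therefore the graph of an equivariant isomorphism $\beta:Z_U\to Z_U'$. This extends to $Z\to Z'$, because both curves are normal and finite over $Y$. Finally, put $g(z)=\varphi(z,\beta z)$. ∎

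## 4. Proofs of the main theorems

Let $z\in Z$ lie over $y$, and write $\sigma=\sigma_z$ and $r=r_z$. Choose a local coordinate $t^{1/r}$ at $z$ that $\sigma$ multiplies by $e^{2\pi i/r}$. Then $t$ is a coordinate at $y$. Expansion at $z$ identifies $\mathfrak Q_Z\otimes K_y$ with $\mathfrak l_\sigma$, and $\mathbf G(K_y)$ with $G_\sigma$.

We say that a Lie lattice $M$ *has marking $\kappa$* if, for every $z$ and every such coordinate, $M_y$ is $G_\sigma$-conjugate to some $\mathfrak p_\theta$ with $\sigma\varepsilon(\theta)$ of type $\kappa(z)$. By Lemma 1, a lattice has at most one marking.

**Proposition 4.** *If $\mathfrak A$ has marked cover $(Z,\kappa)$, then it is isomorphic over $R$ to a Lie lattice in $\mathfrak Q_Z$ with marking $\kappa$.*

*Proof.* **The embedding.** Let $\Gamma$ act on $G(\mathbb C(X))$ by
$$({}^\gamma g)(x)=\bar\rho(\gamma)\,g(\gamma^{-1}x)\,\bar\rho(\gamma)^{-1}.$$
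This is the Galois action on $\mathbf G(\mathbb C(X))$. The maps $c_\gamma(x)=\rho_\gamma(\gamma^{-1}x)\bar\rho(\gamma)^{-1}$ form a cocycle.

By Tsen's theorem, $K$ has cohomological dimension at most one. Steinberg's theorem [St1, Theorem 1.9] says that $H^1$ of a connected linear group over such a perfect field is trivial. Hence $c_\gamma=\phi^{-1}\,{}^\gamma\phi$ for some $\phi\in G(\mathbb C(X))$. Equivalently,
$$\phi(\gamma x)\rho_\gamma(x)=\bar\rho(\gamma)\phi(x).\tag{3}$$
Send $f\in\mathfrak A$ to the map $[\eta,x]\mapsto\eta\phi(x)f(x)$. By (3), this embeds $\mathfrak A$ in $\mathfrak Q_Z$. The image $M$ is finitely generated over $R$. It spans $\mathfrak Q_Z$, because poles can be cleared by multiplying by elements of $R$.

**The completions.** Let $z=[\eta,x]$ and $n=|\Gamma_x|$. The map $x'\mapsto[\eta,x']$ has local degree $n/r$ at $x$. So an $(n/r)$-th root $t^{1/n}$ of $t^{1/r}$ is a coordinate at $x$, and pullback by $\gamma_x$ acts on expansions as $m$. Let $b$ be the expansion of $\rho_{\gamma_x}$ at $x$. Taking invariants commutes with completion, so
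$$\mathfrak A\otimes_RR_y=\{f\in\mathfrak g[[t^{1/n}]]:m(f)=bf\}.$$

Let $\Gamma_x$ act on the kernel of $G(\mathbb C[[t^{1/n}]])\to G$, with $\gamma_x$ acting by $g\mapsto a_x^{-1}m(g)a_x$. The element $b^{-1}a_x$ lies in this kernel and defines a cocycle. The kernel has a complete filtration whose quotients are complex vector spaces, and $H^1(\Gamma_x,-)$ vanishes on these. So the cocycle is trivial. This means that there is $\psi\in G(\mathbb C[[t^{1/n}]])$ with
$$m(\psi)\,a=b\,\psi,\tag{4}$$
where $a=a_x$. Multiplying $\psi$ on the right by a constant, we may replace $a$ in (4) by any $G$-conjugate of $a_x$. By (K) we can take $a=\eta^{-1}\sigma\varepsilon(\theta)\eta$, where $\sigma\varepsilon(\theta)$ has type $\kappa(z)$.

By (4), the completion of $\mathfrak A$ is $\psi\,\mathfrak l_a^+=\psi\eta^{-1}t^\theta\mathfrak p_\theta$. Hence
$$M_y=g\,\mathfrak p_\theta,\qquad g=\eta\phi\psi\eta^{-1}t^\theta\in G(F).$$
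Using (3), (4) and $\sigma=\eta\bar a_x\eta^{-1}$, we find
$$m(g)=\eta\,(\bar a_x\phi b^{-1})(b\psi a^{-1})\,\eta^{-1}\varepsilon(\theta)t^\theta=\sigma g\sigma^{-1}.$$
So $g\in G_\sigma$, as required. ∎

**Proof of Theorem B.** The module inside the brackets in the definition of $\mathfrak L(Z,\theta)$ is $\Sigma$-stable, because $D_{\eta\alpha}=\eta D_\alpha$. It is closed under the Lie bracket, because $\lfloor u\rfloor+\lfloor v\rfloor\le\lfloor u+v\rfloor$. So $\mathfrak L(Z,\theta)$ is a Lie lattice.

Its completion, expanded at $z$, is $\mathfrak l_{\sigma_z}\cap t^{-\theta_z}\mathfrak g(F^+)=\mathfrak p_{\theta_z}$. Thus it has marking $\kappa$. By Lemma 1 it is everywhere locally conjugate to the lattice of Proposition 4. By Proposition 2 the two lattices are conjugate under $\mathbf G(K)$. ∎

**Proof of Theorem A(1).** Isomorphic marked covers give isomorphic algebras by Theorem B.

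Conversely, suppose $\mathfrak A\cong\mathfrak A'$, and realise them as lattices $M,M'$ by Proposition 4. By Proposition 3 we may identify $\mathfrak g$ with $\mathfrak g'$, and $Z$ with $Z'$, so that $M'=gM$ for some $g\in\mathbf G(K)$. The completions of $M$ and $M'$ are then conjugate at every point. Lemma 1 gives $\kappa=\kappa'$. ∎

**Proof of Theorem A(2).** Let $(Z,\kappa)$ be a marked cover of $Y$, and choose $\theta$ as in Theorem B. Let $B\subset Y$ be the finite set over which $\kappa$ is nontrivial. It contains the branch points of $Z\to Y$. Let $\widetilde Y\to Y\setminus B$ be the universal cover, with deck group $\pi$.

For $b\in B$, choose a component $U_b\subset\widetilde Y$ of the preimage of a small punctured disc about $b$. Let $\ell_b$ be the generator of its stabiliser given by one positive turn. Since $Y$ has at least one puncture, $\pi$ is free, and the $U_b$ can be chosen so that the $\ell_b$ are part of a free basis.

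Choose a lift $p:\widetilde Y\to Z$. Then $p(\gamma w)=\mu(\gamma)p(w)$ for a homomorphism $\mu:\pi\to\Sigma$. The image $p(U_b)$ is a punctured disc about a point $z_b$, and $\mu(\ell_b)=\sigma_{z_b}$.

Define $\tilde\mu:\pi\to H\rtimes\Sigma$ by $\tilde\mu(\ell_b)=\sigma_{z_b}\varepsilon(\theta_{z_b})$, and by $\tilde\mu=\mu$ on the other basis elements. This lifts $\mu$. Its image $\Gamma$ lies in $H[n]\rtimes\Sigma$ for some $n$, where $H[n]$ is the $n$-torsion subgroup. So $\Gamma$ is finite.

By the Riemann existence theorem, $\widetilde Y/\ker\tilde\mu$ extends to a connected branched $\Gamma$-cover $X\to Y$ of smooth affine curves. Let $\rho$ be the inclusion $\Gamma\subset\operatorname{Aut}\mathfrak g$. The local monodromy at the point determined by $U_b$ is $\sigma_{z_b}\varepsilon(\theta_{z_b})$. The map $p$ induces a map $X\to Z$, and $[\eta,x]\mapsto\eta\,p(x)$ is an isomorphism from the marked cover of $(X,\Gamma,\rho)$ to $(Z,\kappa)$. ∎

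## 5. Consequences

### 5.1 The case of $\mathfrak{sl}_2$

Let $h,e,f$ be the standard basis. For a finite set $B\subset Y$ with vanishing ideal $I_B\subset R$, put
$$\mathfrak s(Y,B)=Rh\oplus Re\oplus I_Bf.$$

**Corollary 5.** *For $\mathfrak g=\mathfrak{sl}_2$ we have $\mathfrak A\cong\mathfrak s(Y,B)$, where $B$ is the image of $\{x:a_x\ne1\}$. Moreover, $\mathfrak s(Y,B)\cong\mathfrak s(Y',B')$ if and only if $(Y,B)\cong(Y',B')$.*

*Proof.* Here $\Sigma=1$, and there are two types: the trivial type, and the type with $0<\alpha(\theta)<1$. Apply (1) and Theorem A. ∎

In the notation of [KLO], $\mathfrak C_\tau=\mathfrak s(Y,\emptyset)$, where $Y$ is the once-punctured torus of modulus $\tau$. The Onsager algebra is $\mathfrak s(\mathbb C,\{0,1\})$. Finally, $\mathfrak S_\tau\cong\mathfrak s(\mathbb C,B_\tau)$, where $B_\tau$ is the set of roots of $4\xi^3-g_2(\tau)\xi-g_3(\tau)$.

**Corollary 6.** *We have $\mathfrak S_\tau\cong\mathfrak S_{\tau'}$ if and only if $\tau'\in SL_2(\mathbb Z)\tau$. For faithful actions on a torus and on $\mathfrak{sl}_2$, with one arbitrary orbit of poles, the complete list of algebras, without repetitions, is as follows.*

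| Branch points in $Y$ | Algebra | Parameter |
|---|---|---|
| 0 | $\mathfrak C_\tau$ | $[\tau]$ |
| 2 | Onsager algebra | none |
| 3 | $\mathfrak S_\tau$ | $[\tau]$ |
| 4 | $\mathfrak s(\mathbb C,B)$ | four-point sets $B$, up to affine maps |

*Proof.* The triples $B_\tau$ and $B_{\tau'}$ are affinely equivalent exactly when the corresponding elliptic curves are isomorphic. So the first statement follows from Corollary 5.

If $\Gamma$ acts by translations, then $Y$ is a once-punctured torus and $B=\emptyset$. Otherwise, by Riemann–Hurwitz, the quotient of the torus is $\mathbb P^1$, with signature $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Then $Y=\mathbb C$ and $|B|\in\{2,3,4\}$.

The first row is realised by the trivial group, and the second by $C_3$ with the pole at a fixed point. Every $B$ with three or four points is realised by the curve $w^2=\prod_{b\in B}(\xi-b)$ with the involution $w\mapsto-w$. Corollary 5 shows that there are no repetitions. ∎

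The last row does not appear in [KLO, Theorem 1.1]. The proof there places both a pole and the centre of the rotation subgroup at the origin, so it covers the pole orbits with largest stabiliser. For other orbits the statement needs the amendment above. For example, the involution $z\mapsto c-z$ with $c\ne0$ and poles at $\{0,c\}$ has four branch points. For other orbits, the modulus in the third row must also be read from $B$ rather than from the torus.

### 5.2 Cartan subalgebras and Chevalley bases

Following [KLS2], call $\mathfrak A$ *hereditary* if it has a Cartan subalgebra of constant spectrum. By this we mean an abelian complex subalgebra of dimension $\operatorname{rank}\mathfrak g$ whose adjoint action is diagonalisable over $\mathbb C$.

**Corollary 7.** *The algebra $\mathfrak A$ is hereditary if and only if $\rho$ is inner. If $\rho$ is inner and $Y\subset\mathbb C$, with coordinate $\xi$, then $\mathfrak A\cong\mathfrak h\otimes R\oplus\bigoplus_\alpha RE_\alpha$ with*
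$$[h,E_\alpha]=\alpha(h)E_\alpha,\qquad [E_\alpha,E_{-\alpha}]=q_{\alpha,-\alpha}h_\alpha,\qquad [E_\alpha,E_\beta]=N_{\alpha\beta}\,q_{\alpha\beta}E_{\alpha+\beta}\quad(\beta\neq-\alpha).$$
*Here $h_\alpha$ and $N_{\alpha\beta}$ are the coroots and structure constants of $\mathfrak g$, and*
$$q_{\alpha\beta}=\prod_{y\in Y}(\xi-y)^{\lfloor(\alpha+\beta)(\theta_y)\rfloor-\lfloor\alpha(\theta_y)\rfloor-\lfloor\beta(\theta_y)\rfloor}.$$

*Proof.* If $\rho$ is inner, take $\mathfrak h\otimes1$ in (1). If also $Y\subset\mathbb C$, put $E_\alpha=e_\alpha\otimes\prod_y(\xi-y)^{-\lfloor\alpha(\theta_y)\rfloor}$, where the $e_\alpha$ are the Chevalley root vectors.

Conversely, let $\mathfrak c$ be a Cartan subalgebra of constant spectrum. Its weights span $\mathfrak c^*$, because $\mathfrak A$ has zero centre. Hence a $\mathbb C$-basis of $\mathfrak c$ is linearly independent over $K$, and $K\mathfrak c$ is a splitting Cartan subalgebra of $\mathfrak Q_Z$. So $\mathfrak Q_Z\cong\mathfrak g\otimes K$, and Proposition 3 gives $Z\cong\Sigma\times Y$. Since $Z$ has $[\Sigma:\bar\rho(\Gamma)]$ components, $\bar\rho$ is trivial. ∎

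This gives a Chevalley basis for every inner action on a sphere or a torus, with any poles. Indeed, either $Y$ is rational, or $\Gamma$ acts by translations and $\mathfrak A\cong\mathfrak g\otimes R$. In higher genus a basis need not exist, since $\mathfrak s(Y,B)$ is free over $R$ only when $I_B$ is principal.

### 5.3 The converse problem on the sphere

Fix a nontrivial algebraic homomorphism $\iota:PGL_2\to G$. After conjugation, $\iota(\operatorname{diag}(s,1))=s^\lambda$ for a dominant $\lambda\in P^\vee$. Weighted Dynkin diagrams have labels $0,1,2$ [CM, §3.5]. Applied to $2\lambda$, this gives $\alpha(\lambda)\in\{0,1\}$ for $\alpha\in\Delta$. Put $h_\iota=1+\alpha_{\max}(\lambda)$, where $\alpha_{\max}$ is the highest root. For principal $\iota$, this is the Coxeter number.

Consider the algebras with $X\subset\mathbb P^1$, $\Gamma\subset PGL_2$ and $\rho=\iota|_\Gamma$. Let $\nu(y)$ be the order of the stabilisers above $y\in Y$. The next result answers the converse question of [Kn].

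**Corollary 8.** *Two such algebras are isomorphic if and only if some isomorphism $Y\to Y'$ preserves the function $\min(\nu,h_\iota)$.*

*Proof.* The local monodromy is conjugate to $\varepsilon(\lambda/\nu)$. Let $n_i$ be the marks of the extended Dynkin diagram. Define the *size* of an inner type as the sum of the $n_i$ over the nodes with nonzero Kac coordinate. The size is invariant under all diagram symmetries. By (2), it suffices to show that the type of $\varepsilon(\lambda/\nu)$ is constant for $\nu\ge h_\iota$, and that its size is always $\min(\nu,h_\iota)$.

Suppose $\nu\ge h_\iota$. Then $\lambda/\nu$ lies in the closure of the fundamental alcove $C_0$. The nonzero coordinates are at the affine node and at the simple roots with $\alpha(\lambda)=1$. This type is independent of $\nu$ and has size $h_\iota$.

Suppose $\nu\le h_\iota$. Choose an alcove $C$ whose closure contains $\lambda/\nu$, with simple affine roots $\beta_i$. The Kac coordinates $s_i=\nu\beta_i(\lambda/\nu)$ are nonnegative integers with $\sum n_is_i=\nu$. We must show that every $s_i\le1$.

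Assume $s_i\ge2$. Each $\alpha\in\Delta$ is an integer combination of the $\beta_j$ with coefficients of one sign. Since $\alpha(\lambda)\in\{0,1\}$, this combination does not involve $\beta_i$. So all simple roots vanish at the vertex of $C$ opposite the wall $\beta_i=0$, and that vertex is $0$. Hence $C=wC_0$ and $\beta_i=1-w\alpha_{\max}$ for some $w\in W$. Now $w^{-1}\lambda$ is dominant, so it equals $\lambda$. This gives $s_i=\nu-h_\iota+1\le1$, a contradiction. ∎

For example, take principal $\iota$, and the tetrahedral, octahedral and icosahedral groups with poles at the edge midpoints. The three algebras are isomorphic for $\mathfrak{sl}_3$ and pairwise non-isomorphic for $G_2$.

### 5.4 Reductive base algebras and unfaithful actions

Let $\mathfrak g$ be reductive, let $\rho$ be a homomorphism, and let $\Gamma$ act on $X$ with kernel $\Gamma_0$. Replacing $\mathfrak g$ by the reductive algebra $\mathfrak g^{\Gamma_0}$, and $\Gamma$ by $\Gamma/\Gamma_0$, does not change $\mathfrak A$. So assume $\Gamma_0=1$.

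Let $\mathfrak z$ be the centre of $\mathfrak g$. Choose one simple ideal $\mathfrak g_i$ in each $\Gamma$-orbit, with stabiliser $\Gamma_i$. Let $\mathfrak A_i$ be the automorphic Lie algebra of $(\mathfrak g_i,X,\Gamma_i)$.

**Corollary 9.** *A complete isomorphism invariant of $\mathfrak A$ consists of whether $\mathfrak z=0$, together with the multiset of isomorphism classes of pairs ($\mathfrak g_i$, marked cover of $\mathfrak A_i$).*

*Proof.* Projection gives $\mathfrak A\cong(\mathfrak z\otimes\mathbb C[X])^\Gamma\oplus\bigoplus_i\mathfrak A_i$. The first summand is the centre of $\mathfrak A$. It is a finitely generated torsion-free $R$-module of rank $\dim\mathfrak z$. So it is zero if $\mathfrak z=0$, and has countably infinite dimension otherwise.

An element of the centroid of $\bigoplus_i\mathfrak A_i$ maps $\mathfrak A_i$ into the centraliser of the other summands, which is $\mathfrak A_i$. By the proof of Proposition 3, the centroid is therefore the product of the domains $\mathbb C[X/\Gamma_i]$. Its primitive idempotents recover the summands. Now apply Theorem A. ∎

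### 5.5 The completions do not determine the algebra

In (2), the same $\eta$ must work at every point. The following example shows that this matters already on a torus.

Let $X=\{u^3+v^3=1\}$, with $\Gamma=\mu_3\times\mu_3$ scaling the coordinates. Then $Y=\mathbb C$, with coordinate $u^3$ and branch points $0$ and $1$. Put $\omega=e^{2\pi i/3}$, take $\mathfrak g=\mathfrak{sl}_6$, and define
$$a=\operatorname{Ad}\operatorname{diag}(1,\omega,\omega,\omega^2,\omega^2,\omega^2),\qquad \rho_\pm(\omega,1)=a,\qquad\rho_\pm(1,\omega)=a^{\pm1}.$$
The elements $a$ and $a^{-1}$ are conjugate in $\operatorname{Aut}\mathfrak g$. So the two algebras $\mathfrak A_\pm$ have isomorphic completions at every point of $Y$.

For $\mathfrak{sl}_n$, an inner type is the cyclic sequence of eigenvalue multiplicities around the unit circle, and the diagram automorphism reverses this sequence. Both markings of $\mathfrak A_+$ are $(1,2,3)$. The markings of $\mathfrak A_-$ are $(1,2,3)$ and $(1,3,2)$, which are different types. By (2), $\mathfrak A_+\not\cong\mathfrak A_-$.
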